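\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\ER}{\mathcal X_{\rm e}}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{On the Critical Time Scale of\\ Diffusion Limited Deposition.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In diffusion limited deposition, $N$ columns grow by capturing random walks
sent from above. Asselah, Cirillo, Scoppola and Scoppola proved that, for
suitable constants, no column exceeds $3\log N$ after $\alpha N/\log N$
walks, whereas some column reaches $N^\chi$ after $\beta N/\log N$ walks.
We give a short and self-contained proof of this theorem, with explicit
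constants. It consists of a count of edge crossings, one supermartingale,
and one union bound.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
In the diffusion limited aggregation of Witten and Sander \cite{WS}, a
cluster grows where it is hit by random walks. Tips are hit most often, and
one expects long arms to form. Kesten \cite{Kesten} bounds the length of the
arms from above. Benjamini and Yadin \cite{BY} show that arms do form on a
cylinder with a fast mixing base.

Asselah, Cirillo, Scoppola and Scoppola \cite{ACSS} introduce a model on a
cylinder in which the cluster can only grow vertically, and they find the
time scale on which a long arm appears. To our knowledge, theirs is the only
proof of this result. It relies on the Kesten--Kozlov--Spitzer
representation of local times, an order preserving coupling with urns,
Poisson waves of walks, and several comparisons with sums of geometric
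variables. Our purpose is to give a proof which needs none of these.

\paragraph{Model.}
Let $G_N=\{1,\dots,N\}$, with $N\ge2$, and $\N=\{0,1,\dots\}$. A
configuration $\sigma\in\N^N$ lists the heights of $N$ columns, and its
\emph{cluster} is $\{(i,h)\in G_N\times\N:\ h\le\sigma_i\}$. The cluster
always contains the \emph{ground} $G_N\times\{0\}$.

An \emph{explorer} is a walk $S_m=(X_m,Z_m)$, where the $X_m$ are i.i.d.\
uniform on $G_N$, and $Z$ is an independent simple symmetric random walk
started at $\max_i\sigma_i+1$. Let $\tau$ be the first time it is in the
cluster. This time is finite almost surely, since $Z$ is recurrent. The
explorer then \emph{attaches} to column $X_\tau$, whose height increases by
one. \emph{Diffusive deposition} is the Markov chain $t\mapsto\sigma(t)$
obtained by sending explorers one after the other, starting from
$\sigma(0)=(0,\dots,0)$. In particular, $\sum_i\sigma_i(t)=t$.

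\paragraph{Definitions and notation.}
We call $(\F_t)$ the natural filtration of the chain, and we set
$M(t)=\max_i\sigma_i(t)$. Non-integer times are rounded down. In
configuration $\sigma$, let $p_i(\sigma)=P(X_\tau=i)$ be the probability of
attaching to column $i$, and $P_g(\sigma)=P(Z_\tau=0)$ that of reaching the
ground. Finally, let
\[
w(h)=h^2+h+1,\qquad
Q(\sigma)=\sum_{i=1}^N\sigma_i(\sigma_i+1),\qquad
\zeta_h(\sigma)=|\{i:\ \sigma_i\ge h\}|.
\]

\paragraph{Main Result.}
We prove Theorem 1.1 of \cite{ACSS} in the following explicit form.

\begin{theorem}\label{main}
Let $\alpha=1/9$, $\beta=120$ and $\chi=1/1000$. In diffusive deposition,
each of the inequalities
\begin{equation}\label{result-1}
\max_{i\in G_N}\sigma_i\Big(\frac{\alpha N}{\log N}\Big)\le 3\log N
\end{equation}
and
\begin{equation}\label{result-2}
\max_{i\in G_N}\sigma_i\Big(\frac{\beta N}{\log N}\Big)\ge N^\chi
\end{equation}
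fails with probability $O(N^{-2})$. Hence, almost surely, both hold for all
large $N$, however the processes for different $N$ are coupled.
\end{theorem}

We keep three ideas from \cite{ACSS}. The first is to work in an
\emph{early regime}, where $Q(\sigma)$ is at most of order $N$. The second
is that $p_i(\sigma)$ is then of order $(\sigma_i^2+1)/N$ (Lemmas 2.1, 2.2
and 4.3 there). The third is that few columns exceed a logarithmic height,
so that the early regime cannot end without a very high column
(Proposition 6.4 and Lemma 7.1 there). We prove the versions we need by
direct counting.

The main change is in showing that the early regime does end. In
\cite{ACSS} a high column is built in three stages, through the heights
$\log N/\log\log N$, $\log N$ and $N^\chi$, with a different argument at
each stage. Here no column is singled out. We exhibit a bounded function of
the whole configuration which grows exponentially fast as long as the early
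regime lasts.

\paragraph{Related Models.}
Urns with superlinear reinforcement are usually studied by embedding them in
explosive birth processes, following Rubin's argument in \cite{Davis}. See
Oliveira \cite{Oliveira}, and Gottfried and Grosskinsky \cite{GG}. We use no
embedding, but our test function comes from this theory: it is the bounded
eigenfunction which appears in Reuter's criterion for explosion
\cite{Reuter}, \cite[Section 2.7]{Norris}. Summing a function of the heights
to obtain a potential is also standard for balls and bins, see for instance
\cite{LS}. No result from these works, or from \cite{ACSS}, is used below.

\paragraph{Plan.}
Section~\ref{sec-tools} states the attachment estimate and explains the
scale $N/\log N$. The estimate is proved in Section~\ref{sec-unit}. We bound
the duration of the early regime in Section~\ref{sec-early}, and the number
of high columns in Section~\ref{sec-columns}. Theorem~\ref{main} follows in
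Section~\ref{sec-proof}.

\section{Key Tool and Sketch}\label{sec-tools}

The random walk enters the proof only through the following lemma.

\begin{lemma}\label{lem-attach}
For every configuration $\sigma$ and every $i\in G_N$,
\begin{equation}\label{attach}
\Big(1-\frac{Q(\sigma)}{N}\Big)\frac{w(\sigma_i)}{N}
\ \le\ p_i(\sigma)\ \le\ \frac{w(\sigma_i)}{N}.
\end{equation}
\end{lemma}

Accordingly, we define the \emph{early regime} as
$\ER=\{\sigma:\ Q(\sigma)\le N/2\}$. There, the two bounds in
\eqref{attach} differ by a factor of at most 2.

\paragraph{Sketch.}
Given $\lambda>0$, let $f(0)=1$ and $w(h)(f(h+1)-f(h))=\lambda f(h)$. By
Lemma~\ref{lem-attach}, in the early regime $\sum_if(\sigma_i)$ grows on
average at an exponential rate of order $\lambda/N$. On the other hand, $w$
is quadratic, and this makes $f$ bounded by $e^{\pi\sqrt\lambda}$. The
growth can thus last only for a time of order $N/\sqrt\lambda$. To turn
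growth on average into growth with high probability, we ask that one term
never exceed the initial value $N$ of the sum. This allows
$\pi\sqrt\lambda=\log N$, and gives the time scale $N/\log N$.

\section{Estimating Unit Growth}\label{sec-unit}

\begin{proof}[Proof of Lemma~\ref{lem-attach}]
Consider the mean number of visits of the explorer to level $h$, without and
with its final position:
\[
u(h)=\sum_{m\ge0}P(Z_m=h,\ m<\tau),\qquad v(h)=u(h)+P(Z_\tau=h).
\]
Since $X_m$ is uniform and independent of the event
$\{Z_m=h,\ m\le\tau\}$, we have for $0\le h\le\sigma_i$
\begin{equation}\label{site}
P\big(S_\tau=(i,h)\big)=\sum_{m\ge0}P(X_m=i,\ Z_m=h,\ m\le\tau)
=\frac{v(h)}{N}.
\end{equation}

We compute $u$ by the classical count of crossings. Let $0\le k<Z_0$. Up to
time $\tau$, the number of steps of $Z$ from $k+1$ to $k$ equals the number
of steps from $k$ to $k+1$, plus $\ind_{\{Z_\tau\le k\}}$. Taking
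expectations,
\[
\tfrac12u(k+1)=\tfrac12u(k)+P(Z_\tau\le k).
\]
As $u(0)=0$, this gives $v(0)=P_g(\sigma)$ and, for $1\le h<Z_0$,
\[
v(h)=2\sum_{k=0}^{h-1}P(Z_\tau\le k)+P(Z_\tau=h).
\]
Each term of the sum lies between $P_g(\sigma)$ and $P(Z_\tau<h)$, so that
\begin{equation}\label{visits}
2h\,P_g(\sigma)\le v(h)\le 2h.
\end{equation}

Now sum \eqref{site} over $0\le h\le\sigma_i$. Since
$1+\sum_{h=1}^{s}2h=w(s)$, we get
\[
P_g(\sigma)\,\frac{w(\sigma_i)}N\le p_i(\sigma)\le\frac{w(\sigma_i)}N.
\]
Summing \eqref{site} instead over all sites of the cluster above the ground,
and using \eqref{visits} again, we get $1-P_g(\sigma)\le Q(\sigma)/N$. The
lemma follows.
\end{proof}

\section{Early Regime}\label{sec-early}

The lower bound in \eqref{attach} forces the early regime to be short.

\begin{proposition}\label{prop-early}
For every integer $n\ge0$,
\[
P\big(\sigma(n)\in\ER\big)\le N\exp\Big(-\frac{n\log^2N}{4\pi^2N}\Big).
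\]
\end{proposition}

\begin{proof}
Let $\lambda=(\log N)^2/\pi^2$, and define
\[
f(h)=\prod_{k=0}^{h-1}\Big(1+\frac{\lambda}{w(k)}\Big),\qquad
F_t=\sum_{i=1}^Nf\big(\sigma_i(t)\big).
\]
Since $w(k)\ge(k+\frac12)^2$, Euler's product for the hyperbolic cosine
gives
\[
1\le f(h)\le\prod_{k\ge0}\Big(1+\frac{\lambda}{(k+\frac12)^2}\Big)
=\cosh\big(\pi\sqrt\lambda\big)\le N.
\]
An explorer increases only one term of $F_t$, and therefore
\begin{equation}\label{F-bounds}
N\le F_t\le N^2,\qquad\text{and}\qquad F_t\le F_{t+1}\le F_t+N\le2F_t.
\end{equation}
Let $A_t=\{\sigma(t)\in\ER\}$. As $f(h+1)-f(h)=\lambda f(h)/w(h)$,
Lemma~\ref{lem-attach} shows that on $A_t$
\[
E[F_{t+1}-F_t\mid\F_t]
=\sum_{i=1}^Np_i(\sigma(t))\,\frac{\lambda f(\sigma_i(t))}{w(\sigma_i(t))}
\ge\frac{\lambda}{2N}F_t.
\]
By \eqref{F-bounds}, still on $A_t$,
\[
E\Big[\frac1{F_t}-\frac1{F_{t+1}}\,\Big|\,\F_t\Big]
\ge\frac{E[F_{t+1}-F_t\mid\F_t]}{2F_t^2}
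\ge\frac{\lambda}{4N}\,\frac1{F_t}.
\]
Since $Q(\sigma(t))$ increases with $t$, we have $A_{t+1}\subset A_t$, and
hence
\[
E\Big[\frac{\ind_{A_{t+1}}}{F_{t+1}}\Big]
\le\Big(1-\frac{\lambda}{4N}\Big)E\Big[\frac{\ind_{A_t}}{F_t}\Big].
\]
We iterate, and use $F_0=N$ and $F_n\le N^2$, to obtain
\[
P(A_n)\le N^2E\Big[\frac{\ind_{A_n}}{F_n}\Big]\le Ne^{-\lambda n/(4N)}.
\qedhere
\]
\end{proof}

\section{Growing Columns}\label{sec-columns}

The upper bound in \eqref{attach} limits the number of high columns. The
next estimate serves for both parts of Theorem~\ref{main}.

\begin{proposition}\label{prop-columns}
For all positive integers $n$, $H$ and $L$,
\[
P\big(\zeta_H(\sigma(n))\ge L\big)
\le\bigg(\frac{eN}{L}\Big(\frac{Hn}{N}\Big)^H\bigg)^L.
\]
\end{proposition}

\begin{proof}
If $\zeta_H(\sigma(n))\ge L$, there is a set $\Lambda$ of $L$ columns, and
for each $i\in\Lambda$ there are times $1\le t_{i,1}<\dots<t_{i,H}\le n$,
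all $LH$ of them distinct, such that all the events
\[
B_{i,k}=\{\sigma_i(t_{i,k}-1)=k-1,\ \sigma_i(t_{i,k})=k\},
\qquad i\in\Lambda,\ 1\le k\le H,
\]
occur. Fix $\Lambda$ and the times. By Lemma~\ref{lem-attach},
\[
P(B_{i,k}\mid\F_{t_{i,k}-1})\le\frac{w(k-1)}N\le\frac{k^2}N.
\]
By successive conditioning, the intersection of the $B_{i,k}$ has
probability at most $((H!)^2/N^H)^L$. There are at most
$\binom NL\binom nH^L$ choices of $\Lambda$ and of the times. We conclude
with $\binom NL\le(eN/L)^L$ and $\binom nH(H!)^2\le n^HH!\le(Hn)^H$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

Throughout, $N$ is large. We only need to bound the two probabilities, since
the almost sure statement then follows from the Borel--Cantelli lemma.

\begin{proof}[Proof of \eqref{result-1}]
Take $n=\lfloor N/(9\log N)\rfloor$, $H=\lfloor3\log N\rfloor$ and $L=1$ in
Proposition~\ref{prop-columns}. Then $Hn/N\le1/3<1/e$, and
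\[
P\big(M(n)\ge H\big)\le eNe^{-H}\le e^2N^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{result-2}]
Take
\[
n=\Big\lfloor\frac{120N}{\log N}\Big\rfloor,\qquad
H=\Big\lfloor\frac{\log N}{480}\Big\rfloor,\qquad
L=\lceil Ne^{-H}\rceil,
\]
so that $Hn\le N/4$ and $L\ge\sqrt N$. Since $120>12\pi^2$,
Proposition~\ref{prop-early} gives $P(\sigma(n)\in\ER)\le N^{-2}$.
Proposition~\ref{prop-columns} gives
\[
P\big(\zeta_H(\sigma(n))\ge L\big)\le\big(e\,(e/4)^H\big)^L\le e^{-\sqrt N}.
\]
Suppose that neither event occurs. Then $Q(\sigma(n))>N/2$, and at most
$Ne^{-H}$ columns have height $H$ or more. The other columns contribute at
most $H\sum_i\sigma_i(n)=Hn\le N/4$ to $Q(\sigma(n))$. Therefore
\[
\frac N2<\frac N4+Ne^{-H}M(n)\big(M(n)+1\big).
\]
Thus $M(n)(M(n)+1)>e^H/4\ge N^{1/480}/(4e)$, which for large $N$ implies
$M(n)\ge N^{1/1000}$.
\end{proof}

This completes the proof of Theorem~\ref{main}. We end with two by-products
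of the method.

\begin{remark}
The order $\log N$ in \eqref{result-1} is the right one. Fix $a>0$, and let
$n=\lfloor aN/\log N\rfloor$ and $H=\lceil\gamma\log N\rceil$. In the proof
of Proposition~\ref{prop-early}, take instead $\lambda=13(\log N)^2/a$ and
the decreasing events $A_t=\{M(t)<H\}$, for $t\le n$. If $\gamma=\gamma(a)>0$
is small and $N$ is large, then $Hn\le N/2$ and $H^2\le\lambda$. Using
$w(k-1)\ge k^2/2$ and $H!\ge(H/e)^H$, we also have
\[
f(H)\le\prod_{k=1}^H\frac{3\lambda}{k^2}
\le\Big(\frac{39e^2}{a\gamma^2}\Big)^H\le N.
\]
So on $A_t$ both $\sigma(t)\in\ER$ and \eqref{F-bounds} hold, which is all
the proof uses. We obtain
$P(M(n)<\gamma\log N)\le Ne^{-\lambda n/(4N)}\le N^{-2}$.
\end{remark}

\begin{remark}
In \emph{ballistic deposition}, $Z$ goes down at every step. Each level is
visited at most once, so that $p_i(\sigma)\le(\sigma_i+1)/N$. The function
$\phi(h)=\binom{h+H}{H}$ satisfies $(h+1)(\phi(h+1)-\phi(h))=H\phi(h)$,
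whence $E[\phi(\sigma_i(N))]\le(1+H/N)^N\le e^H$. Since
$\phi(H)\ge4^H/(2H+1)$, Markov's inequality gives
\[
P\big(M(N)\ge H\big)\le N(2H+1)(e/4)^H.
\]
This is $O(N^{-2})$ for $H=\lfloor8\log N\rfloor$. Thus, almost surely,
$M(N)\le8\log N$ for all large $N$, which is Theorem 1.2 of \cite{ACSS}.
\end{remark}

\end{document}
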